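\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{Biased-Belief Equilibrium in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heller and Winter characterized the outcomes of biased-belief equilibria in
two-player games with strategic complements, substitutes, and opposites. We give
one short proof of all three characterizations. The supporting belief is written
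down explicitly: it makes a player's perceived marginal payoff fall linearly
with the size of the opponent's deviation. Two mean-value inequalities then show
that deviating does not pay. The argument needs a weaker payoff condition than
the original, and it yields an exact characterization when payoffs are strictly
concave.
\end{abstract}

\section{Introduction}

A player who misreads her opponent reacts differently from one who does not, and
this can work to her advantage. \citet{HW} ask which misreadings survive on such
grounds, and which outcomes they produce. Their main theorem (Propositions 4--6
of their paper) answers the question for monotone games on intervals. The
purpose of this note is to prove that theorem more simply.

\paragraph{Solution Concept}

In a biased-belief equilibrium (BBE), each player sees the opponent's strategy
through a continuous, nondecreasing distortion and optimizes against what she
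sees. Moreover, any switch to another distortion is unprofitable in some
plausible equilibrium of the resulting game. In a strong BBE it is unprofitable
in every equilibrium.

\paragraph{Main Results}

Roughly, the theorem says that a profile is a BBE outcome if and only if it is
undominated, it pays each player more than a minmax level, and each strategy lies
on a specified side of the true best reply. Necessity is easy. The work lies in
sufficiency, where one must produce a belief that is continuous and monotone and
still deters arbitrarily small deviations.

The original proof obtains this belief from the best-reply correspondence. That
correspondence is awkward to invert, since it can be multivalued at some beliefs
and constant over others. We invert a different object: the opponent's
\emph{marginal payoff} $g(b)$ at her equilibrium strategy, as a function of her
belief $b$. The hypotheses say directly that $g$ is continuous and strictly
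monotone. If $d(x)$ measures how far a strategy $x$ has moved in the tempting
direction, the belief
\[
\psi(x)=g^{-1}\bigl(-K\,d(x)\bigr)
\]
does the job for an explicit constant $K$, in all three classes of games.

\paragraph{Additional Results}

At no extra cost, the proof weakens the payoff condition in the sufficiency part,
and it extends the conclusion about strong BBE to games with strategic opposites.
Under strict concavity the necessary and the sufficient conditions coincide. We
also recover, in a few lines each, Heller and Winter's corollaries on wishful
thinking, pessimism, and the comparison with Nash equilibria.

\paragraph{Structure}

Section \ref{sec:lit} compares the argument with earlier work. Sections
\ref{sec:model} and \ref{sec:monotone} contain the definitions. Section
\ref{sec:main} states and proves the theorem and its corollaries, and Section
\ref{sec:conclusion} concludes. Appendix \ref{sec:examples} gives two examples,
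on which the proof does not depend.

\section{Related Literature and Contributions}\label{sec:lit}

The only earlier proof that we know of is the one in Appendices F.1, F.4, and F.7
of \citet{HW}.\footnote{Numbering follows the arXiv version.} To establish
sufficiency, it attaches to each deviation the set of beliefs that deter it. It
then argues that this set is an interval, that the endpoint of the interval is
continuous in the deviation, that the endpoint has the right limit at the
equilibrium strategy, and that a continuous monotone function with this limit fits
on the correct side of the endpoint. The construction is carried out once for
complements, once for substitutes, and twice for opposites. Our formula replaces
all of these steps. It also avoids two assertions of that proof that fail in some
games (see Appendix \ref{sec:examples}); the theorem itself is unaffected.

Several ingredients are borrowed. Our necessity argument is Heller and Winter's,
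written once with a sign. Outweighing a Lipschitz gain by a steep linear
punishment is the idea behind their Proposition 9, which is the closest precedent
for our construction. That result inverts the best reply, produces non-monotone
beliefs, and assumes payoffs that are strictly concave in a player's own strategy
and convex in the opponent's. They also use games with truncated strategy sets, in
their Lemmas 1 and 3, to compare BBE outcomes with Nash equilibria. Our Lemma
\ref{lem:monotone} is standard monotone comparative statics (see
\citealp{Topkis}). What we add is to make the punishment linear in the opponent's
marginal payoff, and to use truncation to select the equilibrium that follows a
deviation.

Punishments that grow continuously with the deviation are familiar from oligopoly
theory and repeated games. See \citet{Osborne} and \citet{EK} on proportional
retaliation, and \citet{FS} on continuous reaction functions. \citet{GH} study
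commitment to reaction functions in finite one-shot games. In those models a
player chooses her reaction directly, whereas here the reaction has to be induced
by a monotone belief.

\section{Model}\label{sec:model}

The definitions in this section and the next are those of \citet{HW}.

\subsection{Underlying Game}

We call the two players $i$ (he) and $j$ (she). Each strategy set $S_i$ is a
nondegenerate compact interval. Each payoff $\pi_i(s_i,s_j)$ is twice continuously
differentiable and concave in its first argument, the player's own strategy. We
write $m_i=\partial\pi_i/\partial s_i$ for the marginal payoff, and $BR_i(b)$ for
the set of maximizers of $\pi_i(\cdot,b)$. The set of \emph{undominated}
strategies is $S_i^U=\bigcup_{b\in S_j}BR_i(b)$. It is compact, because $BR_i$ has
a closed graph.

\subsection{Biased Game}

A \emph{biased belief} of player $i$ is a continuous map $\psi_i:S_j\to S_j$. It
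is \emph{monotone} if it is nondecreasing. In the \emph{biased game}
$G_{(\psi_1,\psi_2)}$, player $i$ maximizes $\pi_i(s_i,\psi_i(s_j))$. Thus a
profile $s$ is an equilibrium of this game when $s_i\in BR_i(\psi_i(s_j))$ for
both players.

We use one outside result, the classical \emph{existence theorem}
(\citealp{Debreu,Glicksberg}): a two-player game has a pure Nash equilibrium if
the strategy sets are nonempty compact intervals and each payoff is continuous and
is concave in the player's own strategy. In particular, every biased game has an
equilibrium.

\subsection{BBE and Strong BBE}

Let $\psi^*$ be a pair of monotone biased beliefs, and let $s^*$ be an equilibrium
of $G_{\psi^*}$. Suppose that player $i$ switches to a biased belief $\psi_i'$.

\begin{defn}
An equilibrium $(x,y)\in S_i\times S_j$ of $G_{(\psi_i',\psi_j^*)}$ is
\emph{implausible} if (1) $\psi_j^*(x)=\psi_j^*(s_i^*)$, (2) $y\neq s_j^*$, and
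(3) $(x,s_j^*)$ is an equilibrium of the same game. Otherwise it is
\emph{plausible}.
\end{defn}

\begin{defn}
The pair $(\psi^*,s^*)$ is a \emph{BBE} if, for each $i$ and each $\psi_i'$, some
plausible equilibrium $(x,y)$ of $G_{(\psi_i',\psi_j^*)}$ satisfies
$\pi_i(x,y)\le\pi_i(s^*)$. It is a \emph{strong BBE} if all equilibria of these
games satisfy the inequality. We then call $s^*$ a \emph{(strong) BBE outcome}.
\end{defn}

If $(x,y)$ is implausible, then $(x,s_j^*)$ is a plausible equilibrium. Hence
plausible equilibria always exist, and every strong BBE is a BBE.

\section{Monotone Games}\label{sec:monotone}

\subsection{Complements, Substitutes, and Opposites}

The underlying game is \emph{monotone} if, for each player $i$, it has:
\begin{enumerate}
\item \emph{Positive externalities}: $\partial\pi_i/\partial s_j>0$ everywhere.
\item \emph{Monotone differences}: there is a sign $\sigma_i\in\{1,-1\}$ such that
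$\sigma_i\,m_i(s_i,\cdot)$ is strictly increasing for every $s_i$.
\end{enumerate}
The game has \emph{strategic complements} if $\sigma_1=\sigma_2=1$,
\emph{strategic substitutes} if $\sigma_1=\sigma_2=-1$, and \emph{strategic
opposites} if $\sigma_1=1$ and $\sigma_2=-1$. A player's sign gives the direction
in which her best replies move with her belief. Formally:

\begin{lem}\label{lem:monotone}
If $\sigma_jb<\sigma_jb'$, $y\in BR_j(b)$, and $y'\in BR_j(b')$, then $y\le y'$.
In particular, $\min BR_j(b)$ and $\max BR_j(b)$ are nondecreasing in $\sigma_jb$.
\end{lem}

\begin{proof}
The function $D=\pi_j(\cdot,b')-\pi_j(\cdot,b)$ has a positive derivative, and the
optimality of $y$ and $y'$ gives $D(y)\le D(y')$.
\end{proof}

\subsection{Minmax Payoffs}

The \emph{undominated minmax} and the \emph{biased-belief minmax} of player $i$
are, respectively,
\[
M_i^U=\min_{y\in S_j^U}\ \max_{x\in S_i}\pi_i(x,y),
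\qquad
\tilde M_i^U=\min_{p\in S_i^U}\ \max_{x\in S_i,\ y\in BR_j(p)}\pi_i(x,y).
\]
In each case a monotone function is minimized over a compact subset of
$\mathbb R$, so the minimum is attained.

\section{Main Results}\label{sec:main}

\subsection{Characterization of BBE Outcomes}

The side of the best reply on which a player's strategy must lie is determined by
the \emph{opponent's} sign. This lets us treat the three classes of games
together. Formally:

\begin{prop}\label{prop:main}
Let $s^*$ be a strategy profile of a monotone game. Consider the following
conditions, each required of both players $i$:
\begin{itemize}
\item[\textup{(I)}] $s_i^*\in S_i^U$;
\item[\textup{(II)}] $\pi_i(s^*)\ge M_i^U$;
\item[\textup{(II$'$)}] there is $p\in S_i$ such that $\pi_i(x,y)\le\pi_i(s^*)$
for all $x\in S_i$ and $y\in BR_j(p)$;
\item[\textup{(III)}] there is $z\in BR_i(s_j^*)$ such that
$\sigma_jz\le\sigma_js_i^*$.
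\end{itemize}
Then:
\begin{enumerate}
\item If $s^*$ is a BBE outcome, it satisfies \textup{(I)}, \textup{(II)}, and
\textup{(III)}.
\item If $s^*$ satisfies \textup{(I)}, \textup{(II$'$)}, and \textup{(III)}, it is
a BBE outcome. If, in addition, each $\pi_i$ is strictly concave in $s_i$, it is a
strong BBE outcome.
\end{enumerate}
\end{prop}

This contains Propositions 4, 5, and 6 of \citet{HW}. Indeed, their hypothesis
$\pi_i(s^*)>\tilde M_i^U$ implies (II$'$). Condition (III) is their overinvestment
condition $s_i^*\ge\min BR_i(s_j^*)$ when $\sigma_j=1$, and their underinvestment
condition $s_i^*\le\max BR_i(s_j^*)$ when $\sigma_j=-1$.

The idea of Part 2 is that (III) leaves player $i$ only one tempting direction.
When he moves a distance $d$ in that direction, we lower $j$'s perceived marginal
payoff to $-Kd$. To restore her first-order condition she must cut her strategy by
at least a constant times $Kd$. For large $K$, this costs him more than he gains.

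\begin{proof}
Fix a player $i$, and write $(x^*,y^*)=(s_i^*,s_j^*)$, $u=\pi_i$,
$u^*=u(x^*,y^*)$, and $\sigma=\sigma_j$.

\medskip\noindent\textbf{Part 1:}
Let $(\psi^*,s^*)$ be a BBE. Condition (I) holds because
$x^*\in BR_i(\psi_i^*(y^*))$. If $i$ switches to the identity belief, every
equilibrium $(x,y)$ has $y\in S_j^U$ and $x\in BR_i(y)$, so it pays him at least
$M_i^U$. This gives (II).

Now let $i$ switch to the constant belief $y^*$, and take a plausible equilibrium
$(x,y)$ with $u(x,y)\le u^*$. Then $x\in BR_i(y^*)$. If (III) fails, then
$\sigma x>\sigma x^*$ and $x^*\notin BR_i(y^*)$. The second fact gives
$u(x,y^*)>u^*\ge u(x,y)$, so $y<y^*$. The first gives
$\sigma\psi_j^*(x)\ge\sigma\psi_j^*(x^*)$, and since $y<y^*$, Lemma
\ref{lem:monotone} forces equality. But then $(x,y^*)$ is also an equilibrium, so
$(x,y)$ is implausible, a contradiction.

\medskip\noindent\textbf{Part 2:}
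By compactness there are constants $c,L>0$ such that, everywhere,
\[
\frac{\partial u(x,y)}{\partial y}\ge c,\qquad
\left|\frac{\partial u(x,y)}{\partial x}\right|\le L,\qquad
\left|\frac{\partial m_j(y,b)}{\partial y}\right|\le L.
\]
The function $g(b)=m_j(y^*,b)$ is continuous on $S_i$, and $\sigma g$ is strictly
increasing. Extend $g^{-1}$ continuously to $\mathbb R$ by making it constant
beyond each end of the interval $g(S_i)$. Define
\begin{equation}\label{eq:belief}
\psi_j^*(x)=g^{-1}\bigl(-K\,d(x)\bigr),\qquad
d(x)=\max\{0,\sigma(x^*-x)\},\qquad K=L^2/c.
\end{equation}
Thus $g(\psi_j^*(x))$ is the point of $g(S_i)$ nearest to $-Kd(x)$. The continuous
maps $g^{-1}$ and $-Kd$ are both nondecreasing if $\sigma=1$ and both
nonincreasing if $\sigma=-1$. Hence $\psi_j^*$ is a monotone biased belief.

\medskip\noindent\emph{Step 1: $y^*\in BR_j(\psi_j^*(x^*))$, and
$\min BR_j(\psi_j^*(x))\le y^*$ for every $x$.}

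By concavity, $y^*\in BR_j(b)$ if and only if $g(b)(y-y^*)\le0$ for all
$y\in S_j$. By (I), this holds for some $b$. It then also holds for
$\psi_j^*(x^*)$, because $g(\psi_j^*(x^*))$ lies between $0$ and $g(b)$. The
second claim follows from Lemma \ref{lem:monotone}, since $d\ge0=d(x^*)$ gives
$\sigma\psi_j^*(x)\le\sigma\psi_j^*(x^*)$.

\medskip\noindent\emph{Step 2: if $y\in BR_j(\psi_j^*(x))$ and $y\le y^*$, then
$u(x,y)\le u^*$.}

If $d(x)=0$, then $x^*$ lies between $x$ and the maximizer $z$ in (III), so
concavity gives $u(x,y)\le u(x,y^*)\le u^*$. If $y\le\max BR_j(p)$, the claim
follows from (II$'$) and positive externalities.

Suppose therefore that $d(x)=|x-x^*|$ and $y>\max BR_j(p)$, and put
$b=\psi_j^*(x)$. Since $y$ is a best reply to $b$ and $y>\min S_j$, we have
$m_j(y,b)\ge0$. Lemma \ref{lem:monotone} gives $\sigma b>\sigma p$, so $g(b)$ is
not the lower end of $g(S_i)$, and hence $m_j(y^*,b)=g(b)\le-Kd(x)$. The mean
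value theorem now yields
\[
K\,d(x)\le m_j(y,b)-m_j(y^*,b)\le L\,(y^*-y),
\]
and then
\[
u(x,y)-u^*\le L\,d(x)-c\,(y^*-y)\le\bigl(L-cK/L\bigr)\,d(x)=0.
\]

\noindent\emph{Step 3: conclusion.}

Define both players' beliefs by \eqref{eq:belief}. By Step 1, $s^*$ is an
equilibrium of $G_{\psi^*}$. Let $i$ switch to any $\psi_i'$. Restrict $j$ to
strategies $y\le y^*$ in $G_{(\psi_i',\psi_j^*)}$, and let $(x,y)$ be an
equilibrium given by the existence theorem. By Step 1, the restriction does not
lower $j$'s maximal payoff, so $(x,y)$ is an equilibrium of the unrestricted game.
Either it is plausible, or $(x,y^*)$ is a plausible equilibrium. In both cases
Step 2 shows that $i$ receives at most $u^*$, so $(\psi^*,s^*)$ is a BBE.

Under strict concavity best replies are unique. Then every equilibrium has
$y\le y^*$ by Step 1, and the BBE is strong by Step 2.
\end{proof}

\begin{rem}
The result remains true if positive externalities means only that $u$ is strictly
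increasing in $y$, so that $c$ is unavailable. Let $h=u(x^*,\cdot)$, extend
$h^{-1}$ as above, and put $r(x)=h^{-1}(u^*-Ld(x))$. Replace $Kd(x)$ by
$L(y^*-r(x))$, which is again a continuous nondecreasing function of $d(x)$ that
vanishes at $0$. The first display of Step 2 then gives $y\le r(x)$. Hence
$r(x)>\min S_j$, so $h(y)\le h(r(x))=u^*-Ld(x)$, and $u(x,y)\le u^*$. Nothing else
changes.
\end{rem}

With strictly concave payoffs, no gap remains between the two parts of the
proposition. Formally:

\begin{cor}
In a monotone game in which each $\pi_i$ is strictly concave in $s_i$, the
following are equivalent: (1) $s^*$ is a BBE outcome; (2) $s^*$ is a strong BBE
outcome; (3) $s^*$ satisfies \textup{(I)}, \textup{(II)}, and \textup{(III)}.
\end{cor}

\begin{proof}
A strategy $y\in S_j^U$ that attains $M_i^U$ is the unique best reply to some
$p\in S_i$. Hence (II) implies (II$'$), and Proposition \ref{prop:main} applies.
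\end{proof}

\subsection{Wishful Thinking and Pessimism}

A player with an interior strategy weakly overestimates the opponent's strategy
under complements or substitutes (\emph{wishful thinking}), and weakly
underestimates it under opposites (\emph{pessimism}). These are Corollaries 3, 5,
and 6 of \citet{HW}. Formally:

\begin{cor}
If $(\psi^*,s^*)$ is a BBE of a monotone game and $s_i^*$ is interior to $S_i$,
then $\sigma_1\sigma_2\bigl(\psi_i^*(s_j^*)-s_j^*\bigr)\ge0$.
\end{cor}

\begin{proof}
By (III) and concavity, moving from $s_i^*$ in direction $\sigma_j$ does not raise
$\pi_i(\cdot,s_j^*)$. Together with the first-order condition, this gives
\[
\sigma_j\,m_i(s_i^*,s_j^*)\le0=\sigma_j\,m_i\bigl(s_i^*,\psi_i^*(s_j^*)\bigr).
\]
The claim follows because $\sigma_j\,m_i(s_i^*,b)$ is strictly increasing in
$\sigma_1\sigma_2b$.
\end{proof}

\subsection{Nash Equilibria and BBE Outcomes}

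Condition (III) also locates BBE outcomes relative to the Nash equilibria of the
underlying game, as in Corollaries 2 and 4 of \citet{HW}. Formally:

\begin{cor}
Let $s^*$ be a BBE outcome of a monotone game.
\begin{enumerate}
\item Under strategic complements, some Nash equilibrium $s^e$ (and hence the
lowest one) satisfies $s_i^e\le s_i^*$ for both players.
\item Under strategic substitutes, every Nash equilibrium $s^e$ satisfies
$s_i^e\ge s_i^*$ for at least one player.
\end{enumerate}
\end{cor}

\begin{proof}
For the first claim, let $s^e$ be an equilibrium of the game restricted to
$s_1\le s_1^*$ and $s_2\le s_2^*$. Lemma \ref{lem:monotone} and (III) give
$\min BR_i(s_j^e)\le\min BR_i(s_j^*)\le s_i^*$, so $s^e$ is an equilibrium of the
unrestricted game. For the second claim, if $s_2^e<s_2^*$, the same two facts give
$s_1^e\ge\max BR_1(s_2^*)\ge s_1^*$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

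The three characterizations of Heller and Winter are one statement about a
deviator and the sign of his opponent. Once a belief is measured by the marginal
payoff it induces, a linear punishment proves that statement, and multivalued or
constant best replies need no separate construction. We have not treated their
extensions to discontinuous beliefs and partial observability. When payoffs are
only weakly concave, a gap between (II) and (II$'$) can remain, as it does between
the two payoff conditions of the original theorem.

\appendix

\section{Examples}\label{sec:examples}

The examples illustrate formula \eqref{eq:belief} and the two assertions of the
original proof mentioned in Section \ref{sec:lit}. Both are games with strategic
complements on $[0,1]^2$, in which player 1 chooses $x$ and player 2 chooses $y$.
In both, $s^*$ satisfies (I) and (III), and $\pi_i(s^*)>\tilde M_i^U=0$.

\begin{example}[\emph{The largest deterring belief can jump}]
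Let
\[
\pi_1=(1+x)y-x^2,\qquad \pi_2=(1+y)x-\tfrac38y^2,\qquad
s^*=\bigl(\tfrac12,\tfrac9{10}\bigr).
\]
Then $BR_1(b)=b/2$, $BR_2(b)=\min\{4b/3,1\}$, and $\pi_1(s^*)=\frac{11}{10}$.
Appendix F.1 of \citet{HW} works with the function
\[
\phi(x)=\sup\bigl\{b\in[0,1]:\pi_1(x,BR_2(b))\le\tfrac{11}{10}\bigr\},
\qquad x<\tfrac12,
\]
and asserts that it is continuous. Here, however, $\phi(x)=1$ when
$x-x^2\le\frac1{10}$, and $\phi(x)<\frac34$ otherwise. Formula \eqref{eq:belief}
does not involve $\phi$. With $g(b)=b-\frac{27}{40}$, $c=1$, and $L=2$, it gives
\[
\psi_2^*(x)=\max\Bigl\{0,\ \tfrac{27}{40}-4\max\bigl\{0,\tfrac12-x\bigr\}\Bigr\}.
\]
\end{example}

\begin{example}[\emph{A plausible equilibrium can reward the deviator}]
Let $\pi_i=s_j+s_i\bigl(s_j-\frac12\bigr)$ and
$s^*=\bigl(\frac12,\frac12\bigr)$. Both the original construction and
\eqref{eq:belief} give $\psi_2^*(x)=\frac12$ for $x\ge\frac12$, a belief that
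leaves player 2 indifferent among all her strategies. The original proof asserts
that every plausible equilibrium with $x\ge\frac12$ has $y=\frac12$.

Let player 1 switch to $\psi_1'(y)=y^2$. Then $(1,1)$ is an equilibrium, while
$\bigl(1,\frac12\bigr)$ is not, because $BR_1\bigl(\frac14\bigr)=\{0\}$. Hence
$(1,1)$ is plausible, and it pays player 1 the amount
$\frac32>\frac12=\pi_1(s^*)$. So an unprofitable plausible equilibrium has to be
selected, which is what the truncation in Step 3 does. In this example $(0,0)$ is
such an equilibrium.
\end{example}

\end{document}
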